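\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\St}{\mathcal S\mathit t}
\newcommand{\bS}{\mathbb S}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Rel}{Rel}
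\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thin}{th}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[The complicial nerve preserves lax pushouts]{The complicial nerve preserves\\ lax pushouts of $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complicial nerve preserves, up to weak equivalence, the lax pushout of every span of strict $\omega$-categories, and that the suspension theorem of Ozornova--Rovelli holds with no hypothesis on the $\omega$-category. As applications, we show that the nerve preserves Gray tensor products and joins whose first factor is a strong Steiner $\omega$-category, and we prove a conjecture of Gepner--Heine on truncated orientals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Strict $\omega$-categories enter the complicial approach to higher categories through the Roberts--Street nerve $N$. As a right adjoint, $N$ has no formal reason to respect constructions defined by colimits. Ozornova and Rovelli \cite{OR23} proved that $\Sigma N\cC\to N\Sigma\cC$ is a complicial inner anodyne extension when $\cC$ comes from an augmented directed chain complex. They deduced a Quillen pair between complete Segal $\Theta_n$-spaces and $n$-complicial sets, which Loubaton \cite{Lou22} has since shown to be a Quillen equivalence. Similar anodyne comparisons are known for orientals \cite{Mae} and for cones on strong Steiner $\omega$-categories \cite{GOR}; see also \cite{OR22}.

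Suspensions and cones are instances of the \emph{lax pushout} $\cA\amalg_\cC([1]\otimes\cC)\amalg_\cC\cB$ of a span. We treat all lax pushouts at once, for arbitrary $\omega$-categories. Weak equivalences are always those of Verity's non-saturated model structure, so the results also hold for saturated $n$-complicial sets. The following combines Theorem~\ref{thm:lax} and Corollary~\ref{cor:susp}.

\begin{thmalph}\label{A}
For every span $\cA\xleftarrow{f}\cC\xrightarrow{g}\cB$ of $\omega$-categories, the map
\[
N\cA\amalg_{N\cC}(\Delta[1]\otimes N\cC)\amalg_{N\cC}N\cB\longrightarrow N\bigl(\cA\amalg_\cC([1]\otimes\cC)\amalg_\cC\cB\bigr)
\]
is a weak equivalence. It is a complicial inner anodyne extension if $f$ is injective. For every $\omega$-category $\cC$, the map $\Sigma N\cC\to N\Sigma\cC$ and its analogues for the two cones are complicial inner anodyne extensions.
\end{thmalph}

Lax pushouts also control many ordinary pushouts. We show that attaching a cell in a strong Steiner complex is a composite of retracts of squares built from lax pushouts. This gives a complicial pasting theorem with coefficients in any $\omega$-category (Theorem~\ref{thm:pasting}), from which we deduce the following as Theorem~\ref{thm:tensor}.

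\begin{thmalph}\label{B}
If $K$ is a strong Steiner $\omega$-category and $\cC$ is any $\omega$-category, then
\[
NK\otimes N\cC\to N(K\otimes\cC)\qquad\text{and}\qquad NK\star N\cC\to N(K\star\cC)
\]
are weak equivalences.
\end{thmalph}

The statement for $\otimes$ is false for two arbitrary $\omega$-categories (Example~\ref{ex:fail}). Finally, we return to the comparison with $\Theta$-spaces in Theorems~\ref{thm:counit} and~\ref{thm:GH}. Let $\tau_{m-1}O[m]$ be the $m$-th oriental with its top cell made an identity.

\begin{thmalph}\label{C}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item For every $\omega$-category $\cC$, the map $\hocolim_{\theta\in\Theta/\cC}N\theta\to N\cC$ is a weak equivalence.
\item For every $m\ge1$, the map $\Delta[m]_t\to N(\tau_{m-1}O[m])$ is a weak equivalence.
\end{enumerate}
\end{thmalph}

Part (2) was conjectured by Gepner and Heine \cite[Introduction and \S3.4]{GH}, who phrase it in terms of complicial spaces.

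The closest earlier results on the globular side are the pasting theorems of Campion \cite{Cam} and Chanavat \cite{Cha}, and Loubaton's theorem that tensoring with a globular sum preserves strict $\omega$-categories \cite[\S1.4]{Lou25}. Loubaton's comparison \cite{Lou22} also has a non-saturated form. It offers another route to some of our weak equivalences, notably the one for the suspension, Theorem~\ref{thm:pasting} without coefficients, and Theorem~\ref{C}(1), and for these we claim only a direct proof. We do not use \cite{Lou22} or \cite{Lou25}, and Campion's theorem is used only for Theorem~\ref{C}.

\section{Steiner's complexes and their lax pushouts}

This section collects what we need from \cite{Ste} and \cite{AM}, and then relates cell attachments to lax pushouts.

\subsection{Strong Steiner complexes}

A \emph{complex} is an $\mathbb N$-graded augmented chain complex of free abelian groups with a chosen basis. We extend the augmentation $\varepsilon$ by zero in positive degrees. A chain is \emph{positive} if its coefficients are nonnegative, and a \emph{morphism} is an augmented chain map that preserves positive chains. We write $\partial c=\partial^+c-\partial^-c$, with $\partial^\pm c$ positive and of disjoint supports.

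The $n$-cells of Steiner's $\omega$-category $\nu K$ are the tables $(z_i^\pm)_{0\le i\le n}$ of positive chains $z_i^\pm\in K_i$ with $\partial z_i^\pm=z_{i-1}^+-z_{i-1}^-$, $\varepsilon z_0^\pm=1$ and $z_n^-=z_n^+$. A cell is \emph{trivial} if it is an identity. For a basis element $b$ of degree $n$, put $b_n^\pm=b$ and $b_i^\pm=\partial^\pm b_{i+1}^\pm$.

\begin{defn}
A total order on the basis is \emph{admissible} if, for every basis element $b$, the elements of $\partial^-b$ precede $b$ and those of $\partial^+b$ follow $b$. A complex is a \emph{strong Steiner complex} if it has an admissible order and every table $\atom b=(b_i^\pm)$ is a cell, called the \emph{atom} of $b$. We write $\St$ for the category of strong Steiner complexes with finite basis.
\end{defn}

A cell with top entry $b$ is $\atom b$ exactly when its two entries in each lower degree have disjoint supports. This is how we will recognize atoms.

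The category $\St$ contains the orientals $O[m]$, which are the normalized chains of $\Delta[m]$. In particular it contains $[0]=O[0]$ and $I=[1]=O[1]$, whose basis we write $0,1,e$. It also contains the objects of Joyal's category $\Theta$, among them the globes $D_n$. The top atom is the only nontrivial $m$-cell of $O[m]$ \cite{Str}.

\begin{defn}
A \emph{pasting square} is a commutative square in $\St$
\[
\begin{tikzcd}[row sep=small]
M\ar[r,hook]\ar[d]&K\ar[d]\\ M'\ar[r,hook]&K'
\end{tikzcd}
\]
in which $M$ and $M'$ are subcomplexes spanned by basis elements, and the atoms of $K$ outside $M$ are mapped bijectively to the atoms of $K'$ outside $M'$. It is a \emph{cell attachment} if its top row is $\partial D_n\subset D_n$.
\end{defn}

A functor that sends cell attachments to (homotopy) pushouts does the same for all pasting squares: add the missing basis elements in order of degree, and cancel pushouts.

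\begin{thm}[\cite{Ste}]\label{thm:steiner}
The functor $\nu$ is fully faithful on strong Steiner complexes, and $\nu K$ is freely generated by its atoms. In particular, $\nu$ sends pasting squares to pushouts.
\end{thm}

From now on we identify $K$ with $\nu K$.

\begin{rmk}\label{rmk:trivial}
An $n$-cell $z$ of $K$ is a composite of atoms of degree less than $n$ and of the atoms $\atom b$ with $b$ occurring in its top entry. So an $\omega$-functor that makes these atoms $\atom b$ trivial also makes $z$ trivial.
\end{rmk}

The tensor product of complexes is the usual one. The join $K\star M$ has basis elements $a$, $c$ and $a\star c$, for $a$ in $K$ and $c$ in $M$, with
\[
\partial(a\star c)=\partial a\star c+(-1)^{|a|+1}a\star\partial c .
\]
Here $\partial a\star c$ means $c$ if $|a|=0$, and $a\star\partial c$ means $a$ if $|c|=0$. By \cite{AM}, both operations preserve $\St$ and extend to monoidal structures on $\omega$-categories. In each variable, $\otimes$ preserves colimits and $\star$ preserves connected colimits.

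\subsection{Lax pushouts}

For a span $\bS=(\cA\xleftarrow f\cC\xrightarrow g\cB)$ of $\omega$-categories, put
\[
\Cyl\bS=\Cyl(f,g)=\cA\amalg_{0\otimes\cC}(I\otimes\cC)\amalg_{1\otimes\cC}\cB .
\]
It comes with a map to $I$. The \emph{cylinder square} of $\bS$ is
\[
\begin{tikzcd}[row sep=small]
I\otimes\cC\ar[r]\ar[d]&\Cyl(\id,g)\ar[d]\\ \Cyl(f,\id)\ar[r]&\Cyl(f,g).
\end{tikzcd}
\]
A span in $\St$ is called a \emph{Steiner span}.

\begin{lem}\label{lem:cyl}
The lax pushout of a Steiner span $A\xleftarrow fC\xrightarrow gB$ is the strong Steiner complex $A\oplus eC\oplus B$, with $\partial(ec)=gc-fc-e\partial c$. The inclusions $C\oplus C\subset I\otimes C$ and $A\oplus B\subset\Cyl(f,g)$ form a pasting square.
\end{lem}

\begin{proof}
An admissible order is obtained by listing $A$, then $eC$ in reverse, then $B$. For a basis element $c$ and $0\le i\le|c|$, the entries
\[
(ec)_i^-=f(c_i^-)+ec_{i-1}^+,\qquad (ec)_i^+=g(c_i^+)+ec_{i-1}^-\qquad(c_{-1}^\pm=0)
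\]
have disjoint supports and form a cell with top entry $ec$. This cell is therefore the atom of $ec$, and it is the image of the corresponding atom of $I\otimes C$. Now apply Theorem~\ref{thm:steiner}.
\end{proof}

\subsection{Cuts}

\begin{defn}
A \emph{cut} of a complex is a partition of its basis into \emph{lower} and \emph{upper} elements, such that $\partial^-b$ is lower whenever $b$ is lower, and $\partial^+b$ is upper whenever $b$ is upper. Let $\chi$ be the projection onto the span of the lower elements. A \emph{cut square} is a commutative square in $\St$ of complexes with cuts
\[
\begin{tikzcd}[row sep=small]
C\ar[r,"g"]\ar[d,"f"']&B\ar[d]\\ A\ar[r]&K
\end{tikzcd}
\]
in which all maps commute with $\chi$, the vertical maps restrict to bijections of upper basis elements, and the horizontal maps restrict to bijections of lower basis elements.
\end{defn}

Every initial segment of an admissible order gives a cut.

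\begin{prop}\label{prop:retract}
A cut square is a retract of the cylinder square of $(f,g)$. The retraction diagram is natural for maps of cut squares that commute with $\chi$.
\end{prop}

\begin{proof}
The operator $\delta=\partial\chi-\chi\partial$ anticommutes with $\partial$ and commutes with the four maps. If $b$ is lower, then $\delta b=(1-\chi)\partial^+b$ is a positive upper chain. If $b$ is upper, then $\delta b=\chi\partial^-b$ is a positive lower chain.

Write $(a,c,b)$ for $a+ec+b$, so that $\partial(a,c,b)=(\partial a-fc,-\partial c,\partial b+gc)$. Then
\[
\sigma_C(x)=(\chi x,\ \delta x,\ (1-\chi)x)
\]
defines a morphism $C\to I\otimes C$.

For an upper chain $y$ of $A$, let $\bar y$ be the upper chain of $C$ with $f\bar y=y$. Define $\sigma_A\colon A\to\Cyl(f,\id)$ by
\[
\sigma_A(x)=(x,\overline{\delta x},0)\ \text{ for $x$ lower},\qquad \sigma_A(y)=(0,\delta\bar y,\bar y)\ \text{ for $y$ upper}.
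\]
This map is positive and augmented. Moreover, $\sigma_Af$ is the composite of $\sigma_C$ with $I\otimes C\to\Cyl(f,\id)$, so $\sigma_A$ commutes with $\partial$ on upper chains. For $x$ lower, write $\partial x=x'+y$ with $x'$ lower and $y=\delta x$. Then
\[
\partial\sigma_A(x)=(x',-\partial\bar y,\bar y),\qquad \sigma_A(\partial x)=(x',\overline{\delta x'}+\delta\bar y,\bar y).
\]
The lower part of $-\partial\bar y$ is $\delta\bar y$, and its upper part is $\overline{\delta x'}$ because $-\partial y=\partial x'$. So $\sigma_A$ is a morphism.

Symmetrically, let the bar lift lower chains along $g$. The formulas $\sigma_B(x)=(\bar x,\delta\bar x,0)$ for $x$ lower and $\sigma_B(y)=(0,\overline{\delta y},y)$ for $y$ upper define a morphism $B\to\Cyl(\id,g)$ compatible with $\sigma_C$.

The chain complex $K$ is the pushout of $A$ and $B$ over $C$, and each of its basis elements comes from one of $A$ or $B$. So $\sigma_A$ and $\sigma_B$ glue to a morphism $\sigma_K\colon K\to\Cyl(f,g)$. The four maps $\sigma$ are sections of the projections that kill $eC$, and the formulas are natural.
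\end{proof}

\begin{prop}\label{prop:composite}
Every cell attachment is a composite of squares each of which, up to transposition, underlies a cut square.
\end{prop}

\begin{proof}
Let $K$ be obtained from $M$ by attaching $b$ in degree $n$, and fix an admissible order on $K$. By downward induction on $i<n$, the elements of $b_i^-$ precede $b$ and those of $b_i^+$ follow $b$. Write the basis of $D_n$ as
\[
d_0^-<\dots<d_{n-1}^-<d<d_{n-1}^+<\dots<d_0^+ .
\]
Choose subcomplexes $\emptyset=G_0\subset\dots\subset G_{2n}=\partial D_n$, adding one basis element at a time. Form the pushouts of complexes
\[
M_j=M\amalg_{G_j}\partial D_n\ \subset\ K_j=M\amalg_{G_j}D_n
\]
along $d_i^\pm\mapsto b_i^\pm$. Thus $M_{2n}=M$ and $K_{2n}=K$.

Replacing $b$ by the ordered list of basis elements of $D_n$ outside $G_j$ gives an admissible order on $K_j$. The images of $d_i^-$ and $d_i^+$ lie on opposite sides of $d$, so they have disjoint supports. Hence the new basis elements have as atoms the images of their atoms in $D_n$, and $M_j,K_j\in\St$.

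The inclusions $\partial D_n\subset D_n$ and $M_0\subset K_0$ form a cut square if $M$ is declared lower and $D_n$ upper. Next, the map $K_j\to K_{j+1}$ sends one element $d_i^\pm$ to $b_i^\pm$ and fixes the others. If the sign is $-$, cut just before $d$. This map and its restriction $M_j\to M_{j+1}$ are then bijective on upper elements, while the two inclusions are bijective on lower elements. If the sign is $+$, cut just after $d$, and the roles are exchanged. The composite of these $2n+1$ squares is the given cell attachment.
\end{proof}

\section{\texorpdfstring{$\omega$}{w}-categories and maps into lax pushouts}

We show that a map from an object of $\St$ into an arbitrary lax pushout factors through a universal Steiner span. This will let us compute with chain complexes even when the given $\omega$-categories have no algebraic model.

\subsection{The universal span}

Let $K\in\St$ and $p\colon K\to I$. For $j=0,1$, let $K^j$ be spanned by the basis elements whose atom is sent to an identity of the object $j$. The other basis elements are called \emph{mixed}.

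If a cell is sent to an identity of $j$, so is every factor in a decomposition of it into atoms. By induction on dimension, all its entries then lie in $K^j$. Hence $K^0$ and $K^1$ are subcomplexes, and morphisms over $I$ preserve them.

\begin{const}
The span $S(K,p)=(U\supset W\subset V)$ is defined as follows.
\begin{itemize}[leftmargin=*]
\item $W$ has a basis element $w(b)$ of degree $|b|-1$ for each mixed $b$.
\item $U$ has in addition a basis element $u(b)$ of degree $|b|$ for each $b\notin K^1$.
\item $V$ has in addition a basis element $v(b)$ of degree $|b|$ for each $b\notin K^0$.
\end{itemize}
Extend $u,w,v$ linearly, by zero on the remaining basis elements. Basis elements of degree $0$ have augmentation $1$, and
\[
\partial u=u\partial+w,\qquad \partial w=-w\partial,\qquad \partial v=v\partial-w .
\]
This is functorial in $(K,p)$. The formula $\eta(b)=u(b)+ew(b)+v(b)$ defines a natural morphism $\eta\colon K\to\Cyl S(K,p)$ over $I$.
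\end{const}

\begin{lem}\label{lem:S}
The span $S(K,p)$ is a Steiner span, and $S$ sends cell attachments over $I$ to pushouts of spans of $\omega$-categories.
\end{lem}

\begin{proof}
Order the $u(b)$ and the $v(b)$ as in $K$, and the $w(b)$ in reverse. Put the $w(b)$ last in $U$ and first in $V$. These orders are admissible. Below the top degree, the atoms have entries
\begin{gather*}
w(b)_i^\pm=w(b_{i+1}^\mp),\qquad
u(b)_i^-=u(b_i^-),\qquad u(b)_i^+=u(b_i^+)+w(b_{i+1}^-),\\
v(b)_i^-=v(b_i^-)+w(b_{i+1}^+),\qquad v(b)_i^+=v(b_i^+),
\end{gather*}
since these tables are cells whose entries have disjoint supports. The same formulas show that $S$ sends a cell attachment to a pasting square in each of the three positions.
\end{proof}

\subsection{Maps into a lax pushout}

Recall from \cite{Ber} that the cellular nerve $N_\Theta\cC=\Hom(-,\cC)$ identifies $\omega$-categories with the presheaves of sets on $\Theta$ that satisfy the Segal condition.

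\begin{prop}\label{prop:maps}
For every span $\bS$ of $\omega$-categories and every $K\in\St$, the assignment $\varphi\mapsto\Cyl(\varphi)\circ\eta$ is a bijection
\[
\coprod_{p\colon K\to I}\Hom(S(K,p),\bS)\ \cong\ \Hom(K,\Cyl\bS).
\]
\end{prop}

\begin{proof}
First let $\bS=(A\xleftarrow fC\xrightarrow gB)$ be a Steiner span. A morphism $x=x_A+ex_C+x_B$ over $I$ sends $K^0$ into $A$ and $K^1$ into $B$. Its compatibility with $\partial$ reads
\begin{equation}\label{eq:components}
\partial x_A=x_A\partial+fx_C,\qquad\partial x_C=-x_C\partial,\qquad\partial x_B=x_B\partial-gx_C .
\end{equation}
These are exactly the data of a map $S(K,p)\to\bS$.

For general $\bS$, let $\Phi(K)$ denote the left-hand side. By the first case and Lemma~\ref{lem:S},
\[
\Phi(K)=\colim_{S\to\bS}\Hom(K,\Cyl S),
\]
where $S$ ranges over Steiner spans. By Lemma~\ref{lem:S} again, $\Phi$ sends cell attachments to pullbacks, and $\Phi(\emptyset)$ is a point. Building each $\theta\in\Theta$ from its globes, we see that $\Phi|_\Theta$ satisfies the Segal condition. So it is $N_\Theta\mathcal Z$ for an $\omega$-category $\mathcal Z$. The natural map
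\[
\Phi(K)\to\Hom(N_\Theta K,\Phi|_\Theta)=\Hom(K,\mathcal Z)
\]
is bijective for globes, hence for all $K$ by induction on cell attachments.

Since $N_\Theta$ reflects colimits, $\mathcal Z=\colim_{S\to\bS}\Cyl S$. Also $\bS=\colim_{S\to\bS}S$. Indeed, this holds for the cellular nerves in each position, because evaluation on $\theta$ in the three positions is represented by the Steiner spans $(\theta\leftarrow\emptyset\to\emptyset)$, $(\theta=\theta=\theta)$ and $(\emptyset\leftarrow\emptyset\to\theta)$. As $\Cyl$ preserves colimits, $\mathcal Z=\Cyl\bS$.
\end{proof}

Taking $p$ constant shows that the two fibers of $\Cyl\bS\to I$ are $\cA$ and $\cB$.

\begin{lem}\label{lem:marked}
Let $x\colon O[m]\to\Cyl\bS$ correspond to $\varphi\colon S(O[m],p)\to\bS$, with $p$ nonconstant, and let $b=[0,\dots,m]$. If $x\atom b$ is trivial, then so are $\varphi\atom{u(b)}$ and $\varphi\atom{w(b)}$, and $\Cyl(\varphi)$ sends every $m$-cell to a trivial cell.
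\end{lem}

\begin{proof}
The map $x\atom b\colon D_m\to\Cyl\bS$ factors through $D_{m-1}$, and $m\ge2$ because $p$ is nonconstant. By Proposition~\ref{prop:maps}, the restriction of $\varphi$ to $S(D_m)$ factors through $S(D_{m-1})$, whose complexes have dimensions $m-1$, $m-2$ and $m-1$. By the formulas for atoms, $\atom{u(b)}$, $\atom{w(b)}$, $\atom{v(b)}$ come from $S(D_m)$, and $\atom{ew(b)}$ comes from $\Cyl S(D_m)$. So all four become trivial. The only basis elements of $\Cyl S(O[m],p)$ in degree $m$ are $u(b)$, $ew(b)$ and $v(b)$, and we conclude by Remark~\ref{rmk:trivial}.
\end{proof}

\section{Complicial sets and the nerve of a lax pushout}

After fixing conventions on complicial sets, we construct the comparison map and prove Theorem~\ref{A}.

\subsection{Complicial sets}

A \emph{marked simplicial set} has a distinguished set of simplices of positive dimension, containing the degenerate ones. A subobject is \emph{regular} if it carries the induced marking.

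In $\Delta[m]_t$ the top simplex is marked. In $\Delta^i[m]$ the faces containing $\{i-1,i,i+1\}\cap[m]$ are marked. We obtain $\Delta^i[m]'$ by also marking the faces $d_{i-1}$ and $d_{i+1}$, and $\Delta^i[m]''$ by marking $d_i$ as well. The horns $\Lambda^i[m]\subset\Delta^i[m]$ and $\Lambda^i[m]'\subset\Delta^i[m]'$ are regular. The \emph{complicial inner anodyne extensions} are generated under pushouts, transfinite composites and retracts by $\Lambda^i[m]\to\Delta^i[m]$ and $\Delta^i[m]'\to\Delta^i[m]''$, for $0<i<m$. They include $\Lambda^i[m]'\to\Delta^i[m]''$ \cite[Lemma~1.12]{OR22}.

The Gray tensor product $X\otimes Y$ has underlying simplicial set $X\times Y$. An $m$-simplex $(x,y)$ is marked if for each $0\le i\le m$ one of $x|_{[0,i]}$ and $y|_{[i,m]}$ is marked. A simplex $x\star y$ of a join is marked if $x$ or $y$ is. We put $\Sigma X=\Delta[0]\amalg_X(X\star\Delta[0])$. The functor $\thin_n$ marks all simplices of dimension greater than $n$.

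\begin{thm}[{\cite{Ver}; see also \cite{ORV}}]\label{thm:verity}
Marked simplicial sets carry a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the weak complicial sets. Complicial inner anodyne extensions and $\Delta[1]_t\to\Delta[0]$ are weak equivalences. The functors $\thin_n$, and the functors $\otimes$ and $\star$ in each variable, preserve weak equivalences and homotopy pushouts.
\end{thm}

The $m$-simplices of the \emph{Roberts--Street nerve} $N\cC$ are the maps $O[m]\to\cC$, and the marked ones are those that make the top atom trivial. There are natural associative maps
\[
N\cA\otimes N\cB\to N(\cA\otimes\cB),\qquad N\cA\star N\cB\to N(\cA\star\cB).
\]
They are induced by the Alexander--Whitney diagonal $[a_0,\dots,a_q]\mapsto\sum_i[a_0,\dots,a_i]\otimes[a_i,\dots,a_q]$ and by $O[k]\star O[\ell]\cong O[k+1+\ell]$, respectively.

\subsection{The comparison map}

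In a simplicial set over $\Delta[1]$, an $m$-simplex has \emph{type} $k$ if exactly $k+1$ of its vertices lie over $0$. It is \emph{mixed} if $0\le k<m$. We then put $\ell=m-k-1$ and identify $\Delta[m]$ with $\Delta[k]\star\Delta[\ell]$. The letters $\alpha$ and $\beta$ will denote nonempty faces of $[0,k]$ and $[k+1,m]$. Juxtaposition means concatenation, which is zero as a chain if a vertex is repeated.

We use a marked version of Lurie's relative nerve \cite[\S3.2.5]{Lur}.

\begin{const}
Let $f\colon X\to X'$ be a map of marked simplicial sets. An $m$-simplex of type $k$ of $\Rel(f)$ is a pair $(y,z)\in X'_m\times X_{m-k-1}$ with $y|_{[k+1,m]}=fz$, where $z$ is omitted if $k=m$. It is marked if $y$ is marked and, in case $k\le0$, also $z$ is marked. From the definitions,
\[
\Rel(\id_X)=\Delta[1]\otimes X,\qquad \Rel(X\to\Delta[0])=\Delta[0]\star X .
\]
For a span $\bS=(\cA\xleftarrow f\cC\xrightarrow g\cB)$, put
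\[
G(\bS)=N\cA\amalg_{N\cC}(\Delta[1]\otimes N\cC)\amalg_{N\cC}N\cB,\qquad Y(\bS)=\Rel(Nf)\amalg_{N\cC}N\cB .
\]
A mixed simplex $(y,z)$ of $Y(\bS)$ is the same as a map to $\bS$ from the Steiner span $T=(O[m]\supset O[\ell]=O[\ell])$. Let $\xi\colon O[m]\to\Cyl T$ send $\alpha$ to itself in $O[m]$, send $\beta$ to itself in the right-hand copy of $O[\ell]$, and send $\alpha\beta$ to $\alpha\beta+\varepsilon(\alpha)e\beta$. Composition with $\xi$, together with the inclusions of the fibers, gives the second map in
\[
G(\bS)\longrightarrow Y(\bS)\longrightarrow N\Cyl\bS .
\]
On $\Delta[1]\otimes N\cC$ the composite is the Alexander--Whitney map.
\end{const}

\begin{lem}\label{lem:Y}
The map $Y(\bS)\to N\Cyl\bS$ is a regular inclusion. If $\bS$ is a Steiner span, a mixed simplex $x$ lies in $Y(\bS)$ if and only if $x_B(\alpha\beta)=0$ for all $\alpha,\beta$, and $x_C(\alpha\beta)=0$ whenever $|\alpha|\ge1$.
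\end{lem}

\begin{proof}
The map is an isomorphism on the fibers. The simplex $\xi$ corresponds to a map $S(O[m],p)\to T$. The atoms of the three complexes of $T$ are the images of atoms of the form $\atom{u(a)}$, $\atom{w(k\beta)}$ and $\atom{v(\beta)}$, since each such image is a nontrivial top-dimensional cell of the relevant face. So this map of spans is an epimorphism, and injectivity follows from Proposition~\ref{prop:maps}.

If $(y,z)$ is marked, its image is marked by Remark~\ref{rmk:trivial}. Here, for $k=0$, we use that a trivial $\ell$-cell of $\cC$ gives a map $I\otimes D_\ell\to\Cyl\bS$ that factors through $I\otimes D_{\ell-1}$. The converse follows from Lemma~\ref{lem:marked}.

The vanishing conditions clearly hold on $Y(\bS)$. If they hold for $x$, then \eqref{eq:components} shows that $z(\beta)=x_C(a\beta)$ is independent of the vertex $a\le k$, that $z$ is a morphism, and that $x_B(\beta)=gz(\beta)$. It also shows that $x_A$, extended by $\beta\mapsto fz(\beta)$, is a morphism $y\colon O[m]\to A$. Then $x$ is the image of $(y,z)$.
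\end{proof}

\begin{thm}\label{thm:lax}
Let $\bS=(\cA\xleftarrow f\cC\xrightarrow g\cB)$ be any span of $\omega$-categories.
\begin{enumerate}[leftmargin=*]
\item The map $Y(\bS)\to N\Cyl\bS$ is a complicial inner anodyne extension.
\item The map $G(\bS)\to N\Cyl\bS$ is a weak equivalence. It is a complicial inner anodyne extension if $f$ is injective.
\end{enumerate}
\end{thm}

We draw two consequences before giving the proof.

\begin{cor}\label{cor:susp}
For every $\omega$-category $\cC$, the following are complicial inner anodyne extensions:
\[
\Sigma N\cC\to N\Sigma\cC,\qquad \Delta[0]\star N\cC\to N([0]\star\cC),\qquad N\cC\star\Delta[0]\to N(\cC\star[0]).
\]
\end{cor}

\begin{proof}
We have $[0]\star\cC\cong\Cyl([0]\leftarrow\cC=\cC)$ and $\Sigma\cC\cong[0]\amalg_\cC(\cC\star[0])$. These isomorphisms are visible on $\St$ and extend by connected colimits. Part (1) with $\cA=[0]$ says that
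\[
(\Delta[0]\star N\cC)\amalg_{N\cC}N\cB\to N\bigl(([0]\star\cC)\amalg_\cC\cB\bigr)
\]
is a complicial inner anodyne extension. Reversing the cells of odd dimension exchanges the factors of a join and corresponds under $N$ to taking the opposite simplicial set \cite{AM}. So the same holds with the cone point on the right. Now take $\cB=\cC$ or $\cB=[0]$.
\end{proof}

\begin{cor}\label{cor:squares}
The nerve sends every cylinder square to a homotopy pushout.
\end{cor}

\begin{proof}
By part (2) we may replace $N\Cyl$ by $G$ at all four corners. Both rows are then cobase changes of $Ng$ along cofibrations, and we conclude by cancellation of homotopy pushouts.
\end{proof}

\subsection{A criterion for anodyne extensions}

As in \cite{OR23,GOR,Mae}, we fill horns obtained by inserting a vertex into a simplex. We organize the insertions into a homotopy, so that a retract argument replaces the explicit pairing of simplices.

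For $0\le j\le\ell$, consider the following $(m+1)$-simplex of $\Delta[k]\star(\Delta[1]\times\Delta[\ell])$:
\[
h_j=[0,\dots,k,(0,0),\dots,(0,j),(1,j),\dots,(1,\ell)] .
\]
The vertex $(0,j)$ is in position $k+1+j$.

\begin{lem}\label{lem:criterion}
Let $X$ be a marked simplicial set over $\Delta[1]$, and let $Y\subset X$ be a regular subobject containing both fibers. Suppose that each mixed simplex $x$ is given a simplicial map $H_x\colon\Delta[k]\star(\Delta[1]\times\Delta[\ell])\to X$, sending the two join factors to the two fibers, such that the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item The restriction of $H_x$ to $\Delta[k]\star(\{1\}\times\Delta[\ell])$ is $x$. The assignment $x\mapsto H_x$ commutes with all simplicial operators in $[\ell]$ and with degeneracy operators in $[k]$.
\item The restriction of $H_x$ to $\Delta[k]\star(\{0\}\times\Delta[\ell])$ lands in $Y$. If $x\in Y$, all of $H_x$ lands in $Y$.
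\item The simplex $H_x(h_j)$ defines a map $\Delta^{k+1+j}[m+1]\to X$.
\item If $x$ is marked, $H_x$ sends every $m$-simplex to a marked simplex.
\end{enumerate}
Then $Y\to X$ is a complicial inner anodyne extension.
\end{lem}

\begin{proof}
Let $X^{(k)}$ be the regular subobject generated by $Y$ and the mixed simplices of type at most $k$, so that $X^{(-1)}=Y$. It suffices to treat each inclusion $X^{(k-1)}\subset X^{(k)}$.

For a $k$-simplex $s$ of the fiber over $0$, let $P$ be the simplicial set whose $\ell$-simplices are the mixed simplices $\Delta[k]\star\Delta[\ell]\to X$ extending $s$. Let $Q\subset P$ consist of those in $X^{(k-1)}$, that is, those that lie in $Y$ or are degenerate in the variable $[k]$. Put
\[
J(P,Q)=(\partial\Delta[k]\star P)\cup(\Delta[k]\star Q)\ \subset\ \Delta[k]\star P,
\]
with the markings pulled back from $X$. By the Eilenberg--Zilber lemma in the variable $[k]$, the inclusion $X^{(k-1)}\subset X^{(k)}$ is a pushout of the coproduct of these inclusions over all $s$.

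Put $P'=\Delta[1]\times P$ and $Q'=(\{0\}\times P)\cup(\Delta[1]\times Q)$. By (H1) and (H2), the $H_x$ assemble into a map $(P',Q')\to(P,Q)$, with a section given by $\{1\}\times P$. So $J(P,Q)\subset\Delta[k]\star P$ is a retract of
\begin{equation}\label{eq:prism}
J(P',Q')\subset\Delta[k]\star P'
\end{equation}
as a map of simplicial sets. The nondegenerate simplices missing in \eqref{eq:prism} are the simplices $h_jx$ and their faces $q_jx=d_{k+1+j}h_jx$. Here $x$ is a nondegenerate $\ell$-simplex of $P$ outside $Q$, $0\le j\le\ell$, and $h_jx$ is the copy of $h_j$ over $x$.

Give $\Delta[k]\star P'$ the marking pulled back from $X$, except that $q_jx$ is marked exactly when $x$ is. The retraction preserves markings by (H4). The section does too, since the only exceptional simplices in its image are the $q_0x=x$.

Now attach the $h_jx$ in order of increasing $\ell$ and, for each $x$, of decreasing $j$. Put $i=k+1+j$, so that $0<i<m+1$. The face $d_{i+1}h_jx$ is $q_{j+1}x$, or lies in $\Delta[k]\star Q'$ if $j=\ell$. The faces other than $d_i$ and $d_{i+1}$ omit a vertex of $[k]$ or of $[\ell]$. So exactly the $i$-th horn of $h_jx$ is already present.

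A face containing both $(0,j)$ and $(1,j)$ is not exceptional. Hence, by (H3) and (H4), attaching $h_jx$ is a pushout of $\Lambda^i[m+1]\to\Delta^i[m+1]$ if $x$ is unmarked, and of $\Lambda^i[m+1]'\to\Delta^i[m+1]''$ if $x$ is marked. So \eqref{eq:prism} is a complicial inner anodyne extension, and so is its retract.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lax}}

\begin{proof}[Proof of (1)]
We apply Lemma~\ref{lem:criterion} to $Y(\bS)\subset N\Cyl\bS$. First let $\bS$ be a Steiner span and $x$ a mixed simplex. Define $h\colon O[k]\star(I\otimes O[\ell])\to\Cyl\bS$ by $h(\alpha)=x(\alpha)$ and
\begin{align*}
h(1\otimes\beta)&=x(\beta),& h(\alpha\star(1\otimes\beta))&=x(\alpha\beta),\\
h(e\otimes\beta)&=x_B(k\beta),& h(\alpha\star(e\otimes\beta))&=x(\alpha k\beta),\\
h(0\otimes\beta)&=gx_C(k\beta),& h(\alpha\star(0\otimes\beta))&=\varepsilon(\beta)\,x(\alpha k)+\varepsilon(\alpha)\,(x_A+ex_C)(k\beta).
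\end{align*}
This map is positive and augmented, and it commutes with $\partial$ on $O[k]\star(1\otimes O[\ell])$. On $e\otimes\beta$, the third equation of \eqref{eq:components} gives
\[
\partial x_B(k\beta)=x(\beta)-gx_C(k\beta)-x_B(k\,\partial\beta)=h\partial(e\otimes\beta),
\]
where $\partial$ of a vertex is zero. On $\alpha\star(e\otimes\beta)$, both $\partial h$ and $h\partial$ give
\[
x(\partial\alpha\,k\beta)+\varepsilon(\alpha)x(k\beta)-(-1)^{|\alpha|}x(\alpha\beta)+(-1)^{|\alpha|}\bigl(\varepsilon(\beta)x(\alpha k)+x(\alpha k\,\partial\beta)\bigr).
\]
The elements treated so far, together with their boundaries, span the source. So $h$ is a morphism.

The Alexander--Whitney map from the normalized chains of $\Delta[1]\times\Delta[\ell]$ to $I\otimes O[\ell]$ is
\begin{equation}\label{eq:AW}
[(t_0,b_0),\dots,(t_q,b_q)]\longmapsto t_0\otimes[b_0,\dots,b_q]+[t_0,t_1]\otimes[b_1,\dots,b_q].
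\end{equation}
Joining it with $O[k]$ and composing with $h$ defines $H_x$. Condition (H1) is clear, because surjections of ordinals preserve the last vertex. Condition (H2) follows by comparing the right-hand column of formulas with Lemma~\ref{lem:Y}.

For (H3), take a face of $h_j$ containing $(0,j)$ and its two neighbors. The first term of \eqref{eq:AW} vanishes on its second join factor, since $j$ is repeated. If $j\ge1$, the second term also vanishes, since $t_0=t_1=0$. If $j=0$, the face is sent to some $x(\alpha k\beta)$ with $k\in\alpha$, which is zero. In both cases the face is marked.

The construction is natural in the Steiner span. For a general span, write $x=\Cyl(\varphi)\eta$ as in Proposition~\ref{prop:maps}, and put $H_x=N\Cyl(\varphi)\circ H_\eta$. This extends the construction naturally to all spans. Every mixed simplex of $N\Cyl\bS$ comes from a Steiner span, and every mixed simplex of $Y(\bS)$ comes from some $Y(T)$. So (H1)--(H3) continue to hold. Finally, (H4) follows from Lemma~\ref{lem:marked}.
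\end{proof}

\begin{proof}[Proof of (2)]
First let $f$ be injective. Then $Nf$ is a regular inclusion, and $G(\bS)\to Y(\bS)$ is a pushout of the regular inclusion
\[
N\cA\cup\Rel(\id_{N\cC})\subset\Rel(Nf).
\]
We apply Lemma~\ref{lem:criterion} to the opposite of this inclusion. Let
\[
\rho\colon(\Delta[1]\times\Delta[k])\star\Delta[\ell]\to\Delta[k]\star\Delta[\ell]
\]
be the identity on $\Delta[\ell]$, with $\rho(0,i)=i$ and $\rho(1,i)=k+1$. For a mixed simplex $x=(y,z)$, let $H_x$ be given by $y\rho$ and $z$.

The mirror images of (H1) and (H2) are immediate. A face containing $(0,j)$, $(1,j)$ and the next vertex has type at least $1$, and its $y$-component is degenerate. This gives (H3). For (H4), let $x$ be marked. The $y$-component of any $m$-simplex of $H_x$ is $y$ or is degenerate. If that simplex has type at most $0$, its $z$-component has dimension at least $m-1$. It is therefore degenerate, unless it equals $z$ and $k=0$, in which case it is marked. Together with (1), this proves the claim for injective $f$.

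For general $f$, let $\cA'=\Cyl(f,\id)$ and $\bS'=(\cA'\leftarrow\cC\to\cB)$, where the left leg is the inclusion of the fiber over $1$. Then $\Cyl\bS'=\cA\amalg_\cC([2]\otimes\cC)\amalg_\cC\cB$, where $[2]$ is the ordinal category and $N[2]=\Delta^1[2]$. The weak equivalence $G(\bS')\to N\Cyl\bS'$ factors through
\[
G'=G(\bS')\amalg_{\Lambda^1[2]\otimes N\cC}(\Delta^1[2]\otimes N\cC).
\]
By Theorem~\ref{thm:verity}, $G(\bS')\to G'$ is a weak equivalence, and hence so is $G'\to N\Cyl\bS'$. The maps $d^1\colon[1]\to[2]$ and $s^0\colon[2]\to[1]$, together with $\cA\to\cA'\to\cA$, exhibit $G(\bS)\to N\Cyl\bS$ as a retract of it.
\end{proof}

\section{Pasting, tensor products and joins}

We now combine Theorem~\ref{thm:lax} with the results on cuts to prove Theorem~\ref{B}.

\subsection{Pasting with coefficients}

\begin{thm}\label{thm:pasting}
For every $\omega$-category $\cC$, the functors $K\mapsto N(K\otimes\cC)$ and $K\mapsto N(K\star\cC)$ send pasting squares to homotopy pushouts. In particular, so does $N$.
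\end{thm}

\begin{proof}
By Proposition~\ref{prop:composite} it suffices to treat cut squares. Homotopy pushout squares are closed under retracts. So, by Corollary~\ref{cor:squares}, it is enough to show that $-\otimes\cC$ and $-\star\cC$ send cut squares to retracts of cylinder squares.

For the tensor product, this follows from Proposition~\ref{prop:retract} and the isomorphism $\Cyl(f,g)\otimes\cC\cong\Cyl(f\otimes\cC,g\otimes\cC)$.

For the join, first let $\cC\in\St$. Extend a cut of $K$ to $K\star\cC$ by putting $a\star c$ on the same side as $a$ and declaring all of $\cC$ upper. This is a cut, since $c$ occurs positively in $\partial(a\star c)$ when $a$ is a vertex. Thus $-\star\cC$ preserves cut squares, and Proposition~\ref{prop:retract} gives a retraction diagram that is natural in $\cC\in\St$. All of its corners preserve connected colimits in $\cC$. Every $\omega$-category is the connected colimit of the objects of $\St$ over it, so the diagram extends to all $\cC$.
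\end{proof}

\subsection{Tensor products and joins}

\begin{thm}\label{thm:tensor}
For every strong Steiner complex $K$ and every $\omega$-category $\cC$, the maps $NK\otimes N\cC\to N(K\otimes\cC)$ and $NK\star N\cC\to N(K\star\cC)$ are weak equivalences.
\end{thm}

\begin{proof}
Call $K\in\St$ \emph{good} if the first map is a weak equivalence for all $\cC$. The complexes $\emptyset$ and $[0]$ are good. By Theorems~\ref{thm:pasting} and~\ref{thm:verity}, the pushout corner of a pasting square is good whenever the other three corners are.

If $K$ is good, then so is $I\otimes K$. Indeed, in the commutative square
\[
\begin{tikzcd}[row sep=small]
\Delta[1]\otimes NK\otimes N\cC\ar[r]\ar[d]&\Delta[1]\otimes N(K\otimes\cC)\ar[d]\\
N(I\otimes K)\otimes N\cC\ar[r]&N(I\otimes K\otimes\cC)
\end{tikzcd}
\]
the top map is a weak equivalence by assumption, and the vertical maps are weak equivalences by Theorem~\ref{thm:lax}.

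Suppose that all complexes of dimension at most $n$ are good, as is the case for $n=0$. Then $I\otimes D_n$ is good. By Lemma~\ref{lem:cyl}, so is $D_{n+1}\cong\Cyl([0]\leftarrow D_n\to[0])$. Attaching cells, we find that all complexes of dimension at most $n+1$ are good.

The argument for the join is the same. The complex $\emptyset$ is good, Corollary~\ref{cor:susp} shows that $[0]\star K$ is good whenever $K$ is, and $D_{n+1}\cong([0]\star D_n)\amalg_{D_n}[0]$ is given by a pasting square.

An infinite $K$ is the filtered union of its finite subcomplexes, and both maps commute with this union. Filtered colimits preserve weak equivalences, because the generating cofibrations have finite domains and codomains.
\end{proof}

\begin{rmk}
By duality, the theorem holds with the factors exchanged whenever the odd dual $K^\op$ is a strong Steiner complex. This includes the orientals and the objects of $\Theta$. Strong Steiner complexes are not closed under this duality \cite{GOR}, and for arbitrary $\cC$ we make no claim about $\cC\otimes K$ or $\cC\star K$ in the remaining cases.
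\end{rmk}

\begin{ex}\label{ex:fail}
Let $\cC$ be the $2$-category with one object, one $1$-cell, and $\mathbb Z$ as its group of $2$-cells. We claim that $N\cC\otimes N\cC\to N(\cC\otimes\cC)$ is not a weak homotopy equivalence of underlying simplicial sets, and hence not a weak equivalence. The source is $K(\mathbb Z,2)\times K(\mathbb Z,2)$, so its $\pi_4$ vanishes.

The generator of $\mathbb Z$ induces a map $D_2\otimes D_2\to\cC\otimes\cC$. It sends the atoms of degrees $1$ and $3$ to trivial cells, and those of degree $2$ to invertible cells. So the image $t$ of the top atom is an endomorphism of the identity of an invertible $2$-cell. Whiskering by the inverse of that $2$-cell gives a $4$-cell whose whole boundary is trivial. Precomposing with the collapse $O[4]\to D_4$ gives a $4$-simplex with constant boundary.

Steiner's linearization of $\cC$ is $\mathbb Z$ in degrees $0$ and $2$, and linearization is strong monoidal \cite[\S2]{OR23}. So the linearization of $\cC\otimes\cC$ is $\mathbb Z\cdot t$ in degree $4$ and zero in degree $5$. The coefficient of $t$ is therefore a normalized $4$-cocycle on $N(\cC\otimes\cC)$, and it takes the value $1$ on our simplex. Thus $\pi_4N(\cC\otimes\cC)\neq0$.
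\end{ex}

\section{\texorpdfstring{$\Theta$}{Theta}-spaces and truncated orientals}

In this section we prove Theorem~\ref{C}. Let $\cV$ be the $\infty$-category presented by the model structure of Theorem~\ref{thm:verity}. Let $L$ be the colimit-preserving functor from presheaves of spaces on $\Theta$ to $\cV$ with $L\theta=N\theta$. It is the derived form, for $n=\omega$ and without saturation, of the functor $L_n$ of \cite{OR23}.

\subsection{Marking a simplex}

Iterating Corollary~\ref{cor:susp} gives weak equivalences $\Sigma^m\Delta[0]\to ND_m$ and $\Delta[m]\to NO[m]$. These were first obtained in \cite{OR23} and in \cite{Mae,GOR}, respectively.

\begin{lem}\label{lem:fold}
For $m\ge1$, there is an equivalence $NO[m]\amalg_{ND_m}ND_{m-1}\simeq\Delta[m]_t$ under $\Delta[m]$, where the pushout is formed in $\cV$ along the top atom.
\end{lem}

\begin{proof}
Write $\thin=\thin_{m-1}$. The map $NK\to\thin NK$ is an equivalence for $K=D_j$ with $j<m$, since $\Sigma^j\Delta[0]$ has dimension $j$. By Theorem~\ref{thm:pasting}, it is an equivalence for all $K\in\St$ of dimension less than $m$. Applying $N$ and $\thin N$ to the attachment of the top cell of $O[m]$, we obtain
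\[
\Delta[m]_t=\thin\Delta[m]\simeq\thin NO[m]\simeq NO[m]\amalg_{ND_m}\thin ND_m .
\]
Finally, $\thin ND_m\to ND_{m-1}$ is equivalent to $\Sigma^{m-1}\Delta[1]_t\to\Sigma^{m-1}\Delta[0]$, which is a weak equivalence.
\end{proof}

A map that only enlarges the marking is both a cofibration and an epimorphism of marked simplicial sets. Its codiagonal in $\cV$ is therefore an equivalence, that is, it is an epimorphism in $\cV$.

\subsection{Cellular and complicial nerves}

Building each $\theta$ from its globes, we see from Theorem~\ref{thm:pasting} that $L$ inverts the spine inclusions. So $L$ factors through the $\infty$-category of Segal $\Theta$-spaces, with no completeness condition. We use the following case of Campion's pasting theorem.

\begin{thm}[{\cite[Theorem B]{Cam}, flagged version}]\label{thm:campion}
Let $K\in\St$ have dimension $n$. The pushout that attaches the $n$-dimensional atoms of $K$ to its $(n-1)$-skeleton is sent by $N_\Theta$ to a pushout of Segal $\Theta$-spaces.
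\end{thm}

\begin{thm}\label{thm:counit}
For every $\omega$-category $\cC$, the canonical map
\[
\gamma_\cC\colon LN_\Theta\cC=\colim_{\theta\to\cC}N\theta\longrightarrow N\cC
\]
is an equivalence in $\cV$. Hence $N$ sends to a homotopy colimit every colimit of $\omega$-categories that is also a colimit of Segal $\Theta$-spaces.
\end{thm}

\begin{proof}
Put $F=LN_\Theta$. The map $\gamma$ is an equivalence on $\Theta$. By Theorems~\ref{thm:pasting} and~\ref{thm:campion} and induction on dimension, it is an equivalence on $\St$.

Let $N^\flat\cC$ be the nerve with only its degenerate simplices marked. It is the homotopy colimit of its simplices. The cosimplicial equivalences $\Delta[m]\simeq NO[m]\simeq F(O[m])$ therefore give a natural map $s^\flat\colon N^\flat\to F$ such that $\gamma s^\flat$ is the inclusion $N^\flat\to N$.

If $x\colon O[m]\to\cC$ is marked, its restriction to $D_m$ factors through $D_{m-1}$. Applying $F$ and Lemma~\ref{lem:fold}, we see that the corresponding map $\Delta[m]\to F\cC$ extends over $\Delta[m]_t$. So $s^\flat_\cC$ extends over $N\cC$ for each $\cC$.

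The map $F\to F\amalg_{N^\flat}N$ is thus objectwise an epimorphism with a retraction, and so it is an equivalence. Hence $s^\flat$ extends to a natural map $s\colon N\to F$. We have $\gamma s\simeq\id$, because $N^\flat\to N$ is an epimorphism. The natural endomorphism $s\gamma$ of $F$ is then an equivalence on $\Theta$. Since $F$ is left Kan extended from $\Theta$, it is an equivalence everywhere. So $\gamma$ is an equivalence.
\end{proof}

\subsection{Truncated orientals}

Recall that $\tau_{m-1}O[m]=O[m]\amalg_{D_m}D_{m-1}$.

\begin{lem}\label{lem:truncation}
The cellular nerve sends this pushout to a pushout of presheaves of sets along a monomorphism, and hence to a pushout of presheaves of spaces.
\end{lem}

In particular, it makes no difference whether the truncation is formed in $\omega$-categories or in Segal $\Theta$-spaces.

\begin{proof}
Let $b=[0,\dots,m]$, and let $s_i\neq t_i$ be the $i$-source and $i$-target of $\atom b$, for $i<m$. Define iterated hom-$\omega$-categories by $\cH_0=O[m]$ and $\cH_{i+1}=\cH_i(s_i,t_i)$.

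We claim that every cell of $\cH_i$ with target object $s_i$ is an identity of $s_i$. We use two facts.
\begin{itemize}[leftmargin=*]
\item An $i$-face occurs in $b_i^-$ exactly when each omitted vertex is preceded by an odd number of its vertices \cite[Example~3.8]{Ste}. So it occurs in $\partial^+a$ for no face $a$.
\item Let $y\ne0$ be a positive chain of positive degree, and let $a$ be its last element in an admissible order. Then $\partial^+a\neq0$, and every element of $\partial^+a$ has positive coefficient in $\partial y$.
\end{itemize}
If a cell $z$ has $i$-target $s_i$, then $b_i^--\partial z_{i+1}^\pm=z_i^-$ is positive. The two facts force $z_{i+1}^\pm=0$. The second fact then shows inductively that all higher entries vanish, which proves the claim. Dually, every cell of $\cH_i$ with source object $t_i$ is an identity of $t_i$.

Next, $\cH_{m-1}=D_1$. Indeed, $O[m]$ is acyclic, so an object of $\cH_{m-1}$ has top entry $b_{m-1}^-+r\,\partial b$ for an integer $r$, and positivity forces $r\in\{0,1\}$.

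Put $\cH'_{m-1}=D_0$. For $i<m-1$, obtain $\cH'_i$ from $\cH_i$ by replacing the hom $\cH_{i+1}$ with $\cH'_{i+1}$, along the map $\cH_{i+1}\to\cH'_{i+1}$. This defines an $\omega$-category, because by the claim that hom composes only with identities.

A map from $[r|\theta_1,\dots,\theta_r]\in\Theta$ to $\cH_i$ or $\cH'_i$ consists of objects $x_0,\dots,x_r$ and maps from each $\theta_j$ to the hom from $x_{j-1}$ to $x_j$. If some $(x_{j-1},x_j)$ equals $(s_i,t_i)$, the map lands in the full subcategory on $s_i$ and $t_i$. This subcategory is $\Sigma\cH_{i+1}$ or $\Sigma\cH'_{i+1}$, respectively. So the cellular nerve of
\[
\begin{tikzcd}[row sep=small]
\Sigma\cH_{i+1}\ar[r,hook]\ar[d]&\cH_i\ar[d]\\ \Sigma\cH'_{i+1}\ar[r,hook]&\cH'_i
\end{tikzcd}
\]
is bijective on the complements of the two rows, and is thus a pushout along a monomorphism. Suspension preserves this property, since
\[
(N_\Theta\Sigma\cH)([r|\theta_1,\dots,\theta_r])=\{\bot,\top\}\amalg\coprod_{j=1}^r(N_\Theta\cH)(\theta_j).
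\]
Composing the suspended squares shows that the square with rows $D_m\subset O[m]$ and $D_{m-1}\subset\cH'_0$ has the same property. As $N_\Theta$ reflects colimits, $\cH'_0=\tau_{m-1}O[m]$.
\end{proof}

\begin{thm}\label{thm:GH}
For $m\ge1$, the map $\Delta[m]_t\to N(\tau_{m-1}O[m])$ is a weak equivalence.
\end{thm}

\begin{proof}
Theorem~\ref{thm:counit} and Lemmas~\ref{lem:truncation} and~\ref{lem:fold} give equivalences under $\Delta[m]$
\[
N(\tau_{m-1}O[m])\simeq NO[m]\amalg_{ND_m}ND_{m-1}\simeq\Delta[m]_t .
\]
Since $\Delta[m]\to\Delta[m]_t$ is an epimorphism in $\cV$, the inverse of the composite is homotopic to the given map.
\end{proof}

\end{document}
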